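\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{quest}[teo]{Question}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ai}{\Aut^0(X)}
\newcommand{\fuj}{\mathscr{C}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Pointwise limits of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

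\begin{abstract}
Biliotti and Ghigi proved that, for $X$ in the Fujiki class $\fuj$, every sequence in $\ai$ has a subsequence converging to a meromorphic map outside a proper analytic subset. We remove the exceptional set. A subsequence converges at every point, the limit is piecewise meromorphic, and for a divergent sequence a non-zero holomorphic vector field vanishes on its whole image. This holds on any compact complex manifold, provided the graphs have bounded volume. We also prove a converse: if $X$ is K\"ahler or algebraic, a sequence in $\Aut(X)$ that converges locally uniformly on a non-empty Zariski open set meets only finitely many components of $\Aut(X)$. As applications we compactify $\ai$ by a semigroup and characterize the probability measures with non-compact stabilizer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact connected complex manifold and let $\{g_n\}$ be a sequence of automorphisms of $X$. For $X=\PP^d$ the limits of such sequences are well understood. After rescaling and passing to a subsequence, the matrices of the $g_n$ converge to a non-zero matrix. This gives a limit map outside a linear subspace, and the argument can be repeated on that subspace. Thus a subsequence converges at every point. This goes back to Furstenberg \cite{furstenberg}, and the resulting maps were studied by Ellis \cite{ellis} and Akin \cite{akin}. The same argument applies to a linear algebraic group acting on a projective manifold, through an equivariant embedding.

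Biliotti and Ghigi \cite{bg} asked what survives without a linear structure. They treated manifolds in the Fujiki class $\fuj$ and divergent sequences in the identity component $\ai$. Their main theorem \cite[Thm.~1.2]{bg} provides a subsequence and a proper analytic subset $A$ such that the subsequence converges, locally uniformly on $X-A$, to a non-dominant meromorphic map. This leaves two problems.

\begin{quest}
What happens at the points of $A$? And for which sequences in the full group $\Aut(X)$ does a statement of this kind hold?
\end{quest}

As in \cite{bg}, we work with graphs in Barlet cycle space. To reach the points of $A$ we keep track of the graphs of the restrictions of $g_n$ to finitely many subvarieties, chosen one dimension at a time. This answers the first question (see \S\ref{bounded}, and Definition \ref{strat} for stratifications).

\begin{teo}\label{main1}
Let $X$ be any compact connected complex manifold. Let $\{g_n\}$ be a sequence in $\Aut(X)$ whose graphs have bounded volume; this is automatic if $X\in\fuj$ and $g_n\in\ai$. After passing to a subsequence, there are a map $f:X\to X$ and a stratification of $X$ such that
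\begin{enumerate}
\item $g_n(x)\to f(x)$ for every $x\in X$, uniformly on compact subsets of each stratum;
\item on each stratum $f$ is holomorphic and extends meromorphically to the closure;
\item if $\{g_n\}$ is divergent, some non-zero holomorphic vector field on $X$ vanishes at every point of $f(X)$.
\end{enumerate}
\end{teo}

In \S\ref{full} we answer the second question for K\"ahler manifolds and for algebraic manifolds. Convergence on a Zariski open set, with no assumption on the limit, already forces the hypothesis of Theorem \ref{main1}.

\begin{teo}\label{main2}
Let $X$ be a compact connected K\"ahler manifold or a smooth complete algebraic variety. For a sequence $\{g_n\}$ in $\Aut(X)$ the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item infinitely many terms lie in one connected component of $\Aut(X)$;
\item a subsequence satisfies {\rm(1)} and {\rm(2)} of Theorem \ref{main1};
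\item a subsequence converges locally uniformly on a non-empty Zariski open subset of $X$.
\end{enumerate}
\end{teo}

The closest earlier work known to us is that of Cantat and Paris-Romaskevich \cite{cpr}. They study automorphisms of K\"ahler manifolds whose iterates are equicontinuous on a dense Zariski open set, and we claim no novelty in that case. For iterates the exceptional set can be taken invariant. For a general sequence it cannot, and we use positivity instead. Along a subsequence, the pull-backs of a K\"ahler class can only increase, by effective divisors supported on the exceptional set. An automorphism cannot increase a class in this way.

In \S\ref{groups} we obtain the corresponding statement for subgroups, in the whole class $\fuj$.

\begin{teo}\label{main3}
Let $X\in\fuj$ and let $\Lambda$ be a subgroup of $\Aut(X)$. The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
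\item $\Lambda$ meets only finitely many components of $\Aut(X)$;
\item every sequence in $\Lambda$ has a subsequence satisfying {\rm(1)} and {\rm(2)} of Theorem \ref{main1};
\item every sequence in $\Lambda$ has a subsequence converging locally uniformly on a non-empty Zariski open set.
\end{enumerate}
If $\dim X\le2$, they are also equivalent to
\begin{enumerate}[label={\rm(\alph*)},start=4]
\item every sequence in $\Lambda$ has a subsequence converging at every point.
\end{enumerate}
\end{teo}

We do not know whether (d) implies (a) in higher dimension, nor whether Theorem \ref{main2} holds for every $X\in\fuj$. Remarks \ref{open1} and \ref{open2} describe the cases that remain.

Theorem \ref{main1} has two further consequences for $X\in\fuj$. The limit maps form a semigroup compactification of $\ai$ (Corollary \ref{semigroup}). Finally, in \S\ref{measures} we show that a probability measure has non-compact stabilizer in $\ai$ if and only if a non-zero holomorphic vector field vanishes on its support. This answers the question raised in \cite[Rmk.~5.3]{bg}.

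\section{Notation and preliminaries}

Throughout, $X$ is a compact connected complex manifold of dimension $d\geq1$ with a Hermitian form $\om$. Complex spaces are reduced and modifications are proper. A sequence in $\Aut(X)$ is \emph{divergent} if no subsequence converges in $\Aut(X)$. A \emph{K\"ahler model} of $X$ is a modification $\pi:\tilde X\to X$ with $\tilde X$ a compact K\"ahler manifold. The class $\fuj$ consists of the manifolds that have a K\"ahler model.

\begin{defin}\label{strat}
A \emph{stratification} of $X$ is a chain of analytic subsets
\[
X=X_d\supset X_{d-1}\supset\dots\supset X_0\supset X_{-1}=\varnothing
\]
such that each \emph{stratum} $X_k-X_{k-1}$ is empty or smooth of pure dimension $k$. A map $f:X\to X$ is \emph{piecewise meromorphic} if it satisfies {\rm(2)} of Theorem \ref{main1} for some stratification.
\end{defin}

For a compact complex manifold $M$, let $C_k(M)$ be the Barlet space of $k$-cycles and let $|b|$ denote the support of a cycle $b$. We use the following facts, for which see \cite{barlet75,bm}.
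\begin{enumerate}[label=(C\arabic*)]
\item $C_k(M)$ is a complex space and $\{(b,z):z\in|b|\}$ is analytic in $C_k(M)\times M$.
\item Convergence of cycles implies convergence of the integration currents and Hausdorff convergence of the supports.
\item A subset of $C_k(M)$ is relatively compact if and only if its cycles have bounded volume.
\item $\Aut(M)$ acts on $C_k(M)$ by homeomorphisms, and the orbit maps are holomorphic.
\end{enumerate}
If $M\in\fuj$, the irreducible components of $C_k(M)$ are compact \cite{campana,fujiki82}. We also need the geometric flattening theorem.

\begin{teo}[Barlet \cite{barlet80}]\label{flat}
Let $S$ be an irreducible complex space. Let $W\subset S\times M$ be an irreducible analytic subset projecting onto $S$, and put $k=\dim W-\dim S$. There are a modification $\tau:\tilde S\to S$ and a holomorphic map $\phi:\tilde S\to C_k(M)$ such that, for $s$ in a dense subset of $\tilde S$, the cycle $\phi(s)$ is the reduced fibre of $W$ over $\tau(s)$.
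\end{teo}

Write $\Ga_g\in C_d(X\times X)$ for the graph of $g\in\Aut(X)$. The next lemma goes back to \cite{fujiki78,lieberman}. We recall the proof, since $X$ is arbitrary here.

\begin{lemma}\label{component}
Let $G$ be a connected component of $\Aut(X)$. The holomorphic map $j(g)=\Ga_g$ is a homeomorphism of $G$ onto a Zariski open subset of an irreducible component $B$ of $C_d(X\times X)$. Different components $G$ give different components $B$.
\end{lemma}

\begin{proof}
The degrees of a $d$-cycle over the two factors are locally constant. Let $\mathcal A$ be the set of cycles for which both degrees are $1$ and both projections of the support have finite fibres. By (C1), semicontinuity of fibre dimension and Remmert's theorem, $\mathcal A$ is Zariski open.

Each component of a cycle in $\mathcal A$ maps onto both factors. Hence the cycle is irreducible and reduced. Its two projections are finite modifications of a manifold, so they are biholomorphic. Thus $j$ is a bijection from $\Aut(X)$ to $\mathcal A$. It is a homeomorphism, because Hausdorff convergence of graphs to a graph is uniform convergence.

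So $j(G)$ is a connected component of $\mathcal A$. It is irreducible, being the holomorphic image of a connected manifold. Its closure $B$ is therefore an irreducible component of $C_d(X\times X)$, and $B\cap\mathcal A=j(G)$.
\end{proof}

By (C3), a set of automorphisms whose graphs have bounded volume meets only finitely many components of $\Aut(X)$. If $X\in\fuj$ each $B$ is compact, so the converse holds as well.

A \emph{K\"ahler current} is a closed $(1,1)$-current $T$ with $T\ge\eps\om$ for some $\eps>0$. The following result is due to Fujiki \cite{fujiki78} and Lieberman \cite{lieberman} when $T$ is a K\"ahler form.

\begin{teo}[Jia--Meng {\cite[Cor.~1.3]{jm}}]\label{jiameng}
Let $X\in\fuj$ and let $\alpha\in H^2(X,\R)$ be the class of a K\"ahler current. The group $\{g\in\Aut(X):g^*\alpha=\alpha\}$ has finitely many connected components.
\end{teo}

\section{Limit maps for sequences of bounded volume}\label{bounded}

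Fix a component $G$ of $\Aut(X)$ and identify it with a Zariski open subset of $B$, as in Lemma \ref{component}. For an irreducible analytic subset $Y\subset X$ of dimension $k$, set
\[
\Ga_Y(g):=\{(y,g(y)):y\in Y\}\in C_k(X\times X).
\]
The group $\ai$ acts on cycles by $h\cdot b:=(\id\times h)_*b$, and $h\cdot\Ga_Y(g)=\Ga_Y(hg)$. By (C4) the map $\Ga_Y$ is holomorphic on $G$.

\begin{lemma}\label{limit}
Let $b$ lie in the closure of $\Ga_Y(G)$. There are a proper analytic subset $A_b\subset Y$ and a holomorphic map $f_b:Y-A_b\to X$, meromorphic on $Y$, such that
\begin{enumerate}[label={\rm(\roman*)}]
\item if $\Ga_Y(g_n)\to b$, then $g_n\to f_b$ uniformly on compact subsets of $Y-A_b$;
\item if $h\in\ai$ and $h\cdot b=b$, then $h\circ f_b=f_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p:X\times X\to X$ be the first projection. By (C2) we have $|b|\subset Y\times X$, and $p_*[b]=[Y]$ as currents. A component of $b$ that does not map onto $Y$ has zero push-forward. Hence exactly one component $Z$ maps onto $Y$, and it has multiplicity one and degree one. So $Z\to Y$ is a modification.

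Let $A_b$ be the union of its centre and of the projections of the other components. Over $Y-A_b$ the set $|b|$ is the graph of a holomorphic map $f_b$, and the closure of this graph is $Z$.

If (i) failed, along a subsequence we could find $y_n\to y\in Y-A_b$ with $g_n(y_n)\to z\ne f_b(y)$. But $(y,z)\in|b|$ by (C2), a contradiction. For (ii), note that $(y,h(f_b(y)))\in|b|$ for every $y\in Y-A_b$.
\end{proof}

Given irreducible analytic subsets $Y_1=X,Y_2,\dots,Y_m$ of $X$, set
\begin{equation}\label{iota}
\iota(g):=(\Ga_{Y_1}(g),\dots,\Ga_{Y_m}(g)),\qquad g\in G.
\end{equation}
Let $\hat B$ be the closure of $\iota(G)$ in the product of the cycle spaces.

\begin{lemma}\label{hatB}
The set $\hat B$ is analytic and irreducible, and the first projection $\hat B\to B$ is proper. The set $\partial\hat B:=\hat B-\iota(G)$ is the preimage of $B-G$. It is an $\ai$-invariant analytic subset of dimension less than $\dim\ai$.
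\end{lemma}

\begin{proof}
Fix $Y=Y_i$, of dimension $k$. By (C1) the set
\[
I:=\{(b,x,x')\in B\times Y\times X:(x,x')\in|b|\}
\]
is analytic. Its part over $G$ is Zariski open in $I$. This part is irreducible, since it is the image of $G\times Y$ under $(g,y)\mapsto(g,y,g(y))$. So its closure $W$ is an irreducible component of $I$. The set $W$ maps onto $B$, and its fibre over $g\in G$ is $\Ga_Y(g)$.

Apply Theorem \ref{flat} to $W$. By continuity $\phi=\Ga_Y\circ\tau$ on $\tau^{-1}(G)$. By Remmert's theorem the image $B_Y$ of $(\tau,\phi)$ is analytic in $B\times C_k(X\times X)$. It is proper over $B$, and over $G$ it is the graph of $\Ga_Y$.

The fibre product of $B_{Y_2},\dots,B_{Y_m}$ over $B$ is analytic and proper over $B$. Its part over $G$ is $\iota(G)$, which is Zariski open, irreducible and homeomorphic to $G$. Thus $\hat B$ is an irreducible component of the fibre product, of dimension $\dim G=\dim\ai$, and $\partial\hat B$ is a proper analytic subset of it. Invariance follows from $h\cdot\iota(g)=\iota(hg)$.
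\end{proof}

We state the main step for ultrafilters, so that it also covers limits that are not a priori limits of sequences.

\begin{prop}\label{ultra}
Let $\U$ be an ultrafilter on $G$ converging to a point $b\in B$. There are a stratification, a map $f:X\to X$ that is piecewise meromorphic with respect to it, and a map $\iota$ as in \eqref{iota}, with the following properties. Here $\hat b:=\lim_\U\iota(g)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item As $\iota(g)\to\hat b$, the maps $g$ converge to $f$ uniformly on compact subsets of each stratum. In particular $f(x)=\lim_\U g(x)$ for all $x\in X$.
\item If $b\notin G$, a non-zero holomorphic vector field vanishes on $f(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
By the properness in Lemma \ref{hatB}, the limit $b_Y:=\lim_\U\Ga_Y(g)$ exists for every irreducible analytic subset $Y$ of $X$.

Set $X_d=X$. Suppose that an analytic set $X_k$ of dimension at most $k$ has been defined. Let $X_{k-1}$ be the union of
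\begin{itemize}
\item the singular locus of $X_k$,
\item the components of $X_k$ of dimension less than $k$,
\item the sets $A_{b_Y}$, for $Y$ a $k$-dimensional component of $X_k$.
\end{itemize}
Then $\dim X_{k-1}\le k-1$. The stratum $X_k-X_{k-1}$ is the disjoint union of the manifolds $Y-X_{k-1}$, and we define $f:=f_{b_Y}$ on $Y-X_{k-1}$. After $d+1$ steps $f$ is defined on all of $X$, and it is piecewise meromorphic.

Let $Y_1=X,\dots,Y_m$ be the subsets used in this process, and let $\iota$ be the associated map. Then $\hat b=(b_{Y_1},\dots,b_{Y_m})$. Since $\hat B$ is first countable, (i) follows from Lemma \ref{limit}(i).

For (ii) we apply to $\hat B$ the dimension count of \cite[Thm.~3.8]{bg}. If $b\notin G$, the orbit of $\hat b$ lies in $\partial\hat B$, whose dimension is less than $\dim\ai$. So the stabilizer $H\subset\ai$ of $\hat b$ is a complex Lie subgroup of positive dimension. It fixes every $b_{Y_i}$. By Lemma \ref{limit}(ii) it fixes every point of $f(X)$. Any non-zero element of the Lie algebra of $H$ is a vector field as required.
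\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By (C3) and Lemma \ref{component}, we may assume that the $g_n$ lie in one component $G$ and converge to a point $b\in B$. If the sequence is divergent, then $b\notin G$. Let $\U$ be the image under $n\mapsto g_n$ of a non-principal ultrafilter on $\mathbb N$, and apply Proposition \ref{ultra}. The point $\hat b$ is a cluster point of $\{\iota(g_n)\}$, hence the limit of a subsequence. This subsequence satisfies (1), (2) and (3).
\end{proof}

\begin{remark}
Convergence in $B$ does not imply convergence at every point. For $g_n(z)=nz+(-1)^n$ on $\PP^1$ the graphs converge, but $g_n(0)$ does not. Moreover all $d+1$ strata may be needed. For $g_n=\operatorname{diag}(1,2^n,\dots,2^{dn})$ on $\PP^d$, the limit sends a point to the coordinate point indexed by its last non-zero coordinate.
\end{remark}

Let $E(X)$ be the closure of $\ai$ in $X^X$ for the product topology. This is the enveloping semigroup of the action: it is compact and closed under composition (see e.g.\ \cite{ellis}).

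\begin{cor}\label{semigroup}
Let $X\in\fuj$. Every element of $E(X)$ is piecewise meromorphic and is the pointwise limit of a sequence in $\ai$. The group $\ai$, with its usual topology, is open and dense in $E(X)$. Its complement is closed under composition with $E(X)$ on either side, and consists of the $f\in E(X)$ such that a non-zero holomorphic vector field vanishes on $f(X)$.
\end{cor}

\begin{proof}
Any $f\in E(X)$ is the pointwise limit of an ultrafilter $\U$ on $G=\ai$. Since $B$ is compact, $\U$ converges to some $b\in B$, and Proposition \ref{ultra}(i) gives the first assertion.

If $b\in G$, then $f=b$ and $\U$ converges to $f$ in $G$. If $b\notin G$, a non-zero vector field vanishes on $f(X)$, so $f$ is not surjective. It follows that an ultrafilter on $G$ converging pointwise to an element of $G$ converges to it in $G$. So the two topologies on $G$ agree. A dense locally compact subspace of a Hausdorff space is open. Finally, $E(X)-G$ is the set of non-surjective elements, and the others are bijective. This gives the assertion on compositions.
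\end{proof}

A semigroup compactification was suggested in \cite[Rmk.~3.7]{bg}. We do not claim that $E(X)$ is an analytic space, and composition is in general continuous in only one variable.

\section{Limit maps for sequences in $\Aut(X)$}\label{full}

Let $A\subset X$ be a proper analytic subset and let $A_1,\dots,A_r$ be its irreducible components of codimension one. For each $i$ choose an embedded closed holomorphic disc $\Delta_i$ that meets $A$ only at its centre, transversally, at a smooth point of $A$ lying on $A_i$. We regard $\Delta_i$ as a smooth singular chain. The next lemma says that the action on $H^2$ of a sequence converging off $A$ is governed by the images of these discs.

\begin{lemma}\label{bubbles}
There is a compact set $K\subset X-A$, containing the circles $\partial\Delta_i$, with the following property. Suppose that $g_n\in\Aut(X)$ converge uniformly on a neighbourhood of $K$. After discarding finitely many terms, there are classes $e_{n,i}\in H_2(X,\Z)$ such that
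\begin{equation}\label{jump}
g_n^*\xi-g_m^*\xi=\sum_{i=1}^r\langle\xi,e_{n,i}-e_{m,i}\rangle\,[A_i]
\end{equation}
for all $\xi\in H^2(X,\R)$ and all $m,n$. Moreover, for every smooth closed $2$-form $\sigma$,
\begin{equation}\label{area}
\langle[\sigma],e_{n,i}\rangle=\int_{\Delta_i}g_n^*\sigma+O(1)\qquad(n\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
By duality $H_2(X,X-A;\Z)\cong H^{2d-2}(A,\Z)\cong\Z^r$. The isomorphism is given by the intersection numbers with the $A_i$, so the discs $\Delta_i$ form a basis. Hence every $\gamma\in H_2(X,\Z)$ is represented by a smooth singular cycle
\[
z=c+\sum_i(\gamma\cdot A_i)\,\Delta_i ,
\]
where $c$ is a chain in $X-A$. Choose such cycles for a finite set of generators of $H_2(X,\Z)$. Let $K$ be the union of the supports of the chains $c$ and of the circles $\partial\Delta_i$.

Discard finitely many terms and renumber, so that near $K$ the distance between $g_n$ and $g_1$ is less than half the injectivity radius of $X$. Short geodesics then give a smooth homotopy from $g_1$ to $g_n$ near $K$. By the Cauchy estimates, its first derivatives on $[0,1]\times K$ are bounded independently of $n$. Let $P_n$ be the associated prism operator, so that $\partial P_n+P_n\partial=g_n-g_1$ on chains in $K$. The chain
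\[
g_n\Delta_i-g_1\Delta_i-P_n\partial\Delta_i
\]
is a cycle. Let $e_{n,i}$ be its class. The integrals of $\sigma$ over the last two terms are bounded, which proves \eqref{area}.

For each of the chosen cycles $z$ we have $\partial c=-\sum_i(\gamma\cdot A_i)\partial\Delta_i$. Therefore
\[
g_nz-g_1z=\partial P_nc+\sum_i(\gamma\cdot A_i)\bigl(g_n\Delta_i-g_1\Delta_i-P_n\partial\Delta_i\bigr).
\]
Thus $g_{n*}\gamma-g_{1*}\gamma=\sum_i(\gamma\cdot A_i)\,e_{n,i}$ for all $\gamma$. Subtracting the same identity for $m$ and pairing with $\xi$ gives \eqref{jump}.
\end{proof}

Call a class in $H^2(X,\R)$ \emph{pseudoeffective} if it contains a closed positive $(1,1)$-current.

\begin{lemma}\label{noincrease}
Let $X\in\fuj$, let $\beta$ be a pseudoeffective class and let $h\in\Aut(X)$. Set $v:=h^*\beta-\beta$. Then $v=0$ in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $v=\sum_i t_i[D_i]$, with $D_i$ hypersurfaces and $t_i\ge0$;
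\item $h^*v=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a K\"ahler model $\pi:\tilde X\to X$ with K\"ahler form $\tilde\om$, and set
\[
\ell(\xi):=\int_{\tilde X}\pi^*\xi\wedge\tilde\om^{d-1}.
\]
Closed positive $(1,1)$-currents pull back under $\pi$, and $\ell$ measures the mass of the pull-back. So $\ell\ge0$ on pseudoeffective classes. Since $\pi^*$ is injective, a set of pseudoeffective classes on which $\ell$ is bounded is itself bounded. By Lelong's lower bound for the volume of analytic sets, there is $c>0$ such that $\ell([D])\ge c$ for every hypersurface $D$ of $X$.

In case (i), for every $N\ge1$ the class
\[
(h^{-N})^*\beta=\beta-\sum_{j=1}^N\sum_i t_i\,[h^j(D_i)]
\]
is pseudoeffective. Hence $\ell(\beta)\ge Nc\sum_it_i$ for all $N$, and every $t_i$ is zero.

In case (ii), the class $(h^N)^*\beta=\beta+Nv$ is pseudoeffective for all $N\in\Z$. This forces $\ell(v)=0$. These classes then form a bounded set, so $v=0$.
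\end{proof}

\begin{teo}\label{converse}
Let $X\in\fuj$ and let $A\subset X$ be a proper analytic subset. Suppose that $g_n\in\Aut(X)$ converge locally uniformly on $X-A$ to a map $f$. Assume one of the following:
\begin{enumerate}[label={\rm(\roman*)}]
\item the centre of some K\"ahler model of $X$ does not contain $f(X-A)$;
\item the $g_n$ commute with each other.
\end{enumerate}
Then $\{g_n\}$ meets only finitely many components of $\Aut(X)$.
\end{teo}

\begin{proof}
Otherwise we may assume that the $g_n$ lie in pairwise distinct components. Let $\pi:\tilde X\to X$ be a K\"ahler model, chosen as in (i) in the first case. Let $Z$ be its centre and $\tilde\om$ a K\"ahler form on $\tilde X$. Since $\tilde\om\ge\eps\pi^*\om$ for some $\eps>0$, the current $T:=\pi_*\tilde\om$ satisfies $T\ge\eps\om$. Write $T=\theta+dd^c\varphi$, where $\theta$ is smooth and closed, and $\varphi$ is quasi-plurisubharmonic and smooth off $Z$. Put $\alpha:=[\theta]$.

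It suffices to show that $g_n^*\alpha$ is constant along a subsequence. Indeed, the elements $g_ng_m^{-1}$ then fix $\alpha$, and for fixed $m$ they lie in distinct components. This contradicts Theorem \ref{jiameng}. Note that for $h:=g_m^{-1}g_n$ and $\beta:=g_m^*\alpha$ we have
\begin{equation}\label{hbeta}
h^*\beta-\beta=g_n^*\alpha-g_m^*\alpha .
\end{equation}

\emph{Case} (i). The map $f$ is holomorphic, and $f^{-1}(Z)$ is a nowhere dense analytic subset of $X-A$. So we can choose $\Delta_i$ in such a way that the punctured disc meets $f^{-1}(Z)$ in a discrete set. After shrinking the radius, $f(\partial\Delta_i)\cap Z=\varnothing$. Apply Lemma \ref{bubbles} and set
\[
a_{n,i}:=\int_{\Delta_i}g_n^*\om,\qquad t_{n,i}:=\langle\alpha,e_{n,i}\rangle .
\]
Passing to a subsequence, we may assume that for each $i$ the sequence $a_{n,i}$ is either bounded or tends to $+\infty$.

Suppose it is bounded. For a smooth $2$-form $\sigma$, the integral $\int_{\Delta_i}g_n^*\sigma$ is bounded by a constant times the area $a_{n,i}$. By \eqref{area} the integral classes $e_{n,i}$ are bounded in $H_2(X,\R)$. So they take finitely many values, and $t_{n,i}$ is constant along a subsequence.

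Suppose that $a_{n,i}\to+\infty$. For large $n$ the curves $g_n(\partial\Delta_i)$ lie in a fixed compact subset of $X-Z$. The function $\varphi\circ g_n$ is then quasi-subharmonic on $\Delta_i$ and smooth near the boundary, and
\[
g_n^*\theta+dd^c(\varphi\circ g_n)\ge\eps\,g_n^*\om\quad\text{on }\Delta_i .
\]
By Stokes' theorem and the Cauchy estimates near $\partial\Delta_i$,
\[
\int_{\Delta_i}g_n^*\theta\ \ge\ \eps a_{n,i}-\int_{\partial\Delta_i}g_n^*d^c\varphi\ =\ \eps a_{n,i}+O(1).
\]
By \eqref{area} we get $t_{n,i}\to+\infty$.

Thus, along a further subsequence, each of the $r$ sequences $t_{n,i}$ is non-decreasing. For $n>m$, formula \eqref{jump} gives
\[
g_n^*\alpha-g_m^*\alpha=\sum_i(t_{n,i}-t_{m,i})[A_i],
\]
with non-negative coefficients. By \eqref{hbeta} and Lemma \ref{noincrease}(i), this difference vanishes.

\emph{Case} (ii). Let $\Omega$ be the open set of points near which $\{g_n\}$ converges uniformly. Since the $g_n$ commute, $g_m(\Omega)=\Omega$ for every $m$. Replace $A$ by the smallest analytic set containing $X-\Omega$. Then $A$ is invariant under all the $g_n$. Passing to a subsequence, we may assume that they all induce the same permutation of $A_1,\dots,A_r$. So $h=g_m^{-1}g_n$ fixes each class $[A_i]$. By \eqref{jump}, for large $m$ and $n$ the class \eqref{hbeta} is a combination of the $[A_i]$. It vanishes by Lemma \ref{noincrease}(ii).
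\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $X\in\fuj$, so (a) implies (b) by Theorem \ref{main1}. The top stratum is a non-empty Zariski open set, so (b) implies (c).

For the last implication we check condition (i) of Theorem \ref{converse}. If $X$ is K\"ahler, take $\pi=\id$. If $X$ is algebraic, take an affine neighbourhood $V$ of a point of $f(X-A)$ and a smooth projective compactification $\bar V$. By Hironaka's theorem the map $\bar V\dashrightarrow X$ can be resolved by blowing up outside $V$. This gives a projective model of $X$ that is an isomorphism over $V$.
\end{proof}

\begin{remark}
If $X$ is K\"ahler, the discs $\Delta_i$ and the set $K$ depend only on $A$, and the proof uses convergence only near $K$. Hence $A$ has a neighbourhood $U$ such that the conclusion of Theorem \ref{converse} holds for every sequence converging locally uniformly on $X-\overline U$.
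\end{remark}

\begin{remark}
In Theorem \ref{main2}(c) one cannot replace the Zariski open set by an open set of full measure. McMullen \cite{mcmullen} constructs automorphisms of rational surfaces that have positive entropy and an attracting basin of full measure.

It is also essential that the maps are biholomorphic. The birational maps $(x,y)\mapsto(x,y+x^n/n!)$ of $\PP^2$ converge to the identity on $\C^2$ and have unbounded degree.

Outside $\fuj$, convergence off an analytic set does not bound the volumes. On a Hopf surface the limit need not be meromorphic \cite[Rmk.~3.13]{bg}, and then the volumes are unbounded by Theorem \ref{main1}.
\end{remark}

\begin{remark}\label{open1}
For a general $X\in\fuj$, Theorem \ref{converse} leaves one case undecided. This is a non-commuting sequence whose limit takes values in the centre of every K\"ahler model.
\end{remark}

\section{Subgroups of $\Aut(X)$}\label{groups}

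We first examine what pointwise convergence alone implies for iterates. The first assertion below is a standard fact of topological dynamics.

\begin{prop}\label{iterates}
Let $g\in\Aut(X)$. Suppose that $g^{n_j}$ converges at every point, for some strictly increasing sequence $\{n_j\}$. Then $g$ has zero topological entropy. If $X$ is a K\"ahler surface, some positive power of $g$ lies in $\ai$.
\end{prop}

\begin{proof}
Let $\mu$ be a $g$-invariant probability measure. By dominated convergence, $u\circ g^{n_j}$ converges in $L^2(\mu)$ for every continuous function $u$. Composition with $g$ is an isometry, so the same holds for every $u\in L^2(\mu)$.

If the entropy were positive, we could choose $\mu$ ergodic with positive entropy. By Sinai's theorem \cite{sinai} there would be a non-trivial Bernoulli factor. This gives a unit vector $u$ whose translates $u\circ g^n$ are pairwise orthogonal, a contradiction.

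Now let $X$ be a K\"ahler surface, and suppose that no positive power of $g$ lies in $\ai$. By Yomdin's theorem \cite{yomdin}, $g^*$ has spectral radius one. So $g$ is parabolic \cite{cantat}. By results of Gizatullin, Cantat and Cantat--Favre, either $X$ is a torus, or a power of $g$ preserves every fibre of a genus one fibration; see \cite[Thm.~3.1]{cd}.

Suppose that $X$ is a torus, and let $L$ be the linear part of $g$. For each character $\chi$, the function $\chi\circ g^{n_j}$ is a unimodular multiple of the character $\chi\circ L^{n_j}$. These functions converge in $L^2$ for Haar measure, and distinct characters are orthogonal. So $\chi\circ L^{n_j}$ is eventually constant. Applying this to a basis of characters, we see that $L$ has finite order. Then a power of $g$ is a translation, a contradiction.

In the other case, some power $h=g^q$ acts by translations on the smooth fibres. Taking the $n_j$ in one residue class modulo $q$, we get a sequence $h^{m_j}$, with $m_j\to\infty$, that converges at every point. Over a small disc $V$ of regular values, the fibration has a real analytic trivialization $V\times\R^2/\Z^2$ that is a group isomorphism on the fibres \cite[\S3.2]{cd}. In these coordinates
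\[
h(w,u)=(w,u+\tau(w)).
\]
So $m_j\tau(w)$ converges for every $w\in V$.

Suppose that a component $\tau_1$ of $\tau$ has non-zero differential at some point. Near that point the functions $\exp(2\pi\sqrt{-1}\,m_j\tau_1)$ tend weakly to zero, by the Riemann--Lebesgue lemma. But they converge pointwise to a function of modulus one, which is impossible. Hence $\tau$ is constant on $V$.

It follows that $h^{m_j}$ converges locally uniformly off the singular fibres. By Theorem \ref{converse} a positive power of $h$ lies in $\ai$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem \ref{main1}, (a) implies (b). Clearly (b) implies (c) and (d).

Suppose that (a) fails. By Theorem \ref{jiameng}, the kernel of the action of $\Aut(X)/\ai$ on $H^2(X,\R)$ is finite. So $\Lambda$ acts on the lattice $H^2(X,\Z)/\mathrm{torsion}$ through an infinite group. The group $\operatorname{GL}(N,\Z)$ has a torsion-free subgroup of finite index. Hence some $g\in\Lambda$ acts with infinite order, and its powers lie in pairwise distinct components.

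By Theorem \ref{converse}(ii), the sequence $\{g^n\}$ violates (c). If $d=2$, then $X$ is K\"ahler, as is every smooth surface in $\fuj$, and the sequence violates (d) by Proposition \ref{iterates}. If $d=1$, condition (a) always holds.
\end{proof}

\begin{remark}\label{open2}
In any dimension, the proof shows that a group satisfying (d) but not (a) contains an element of zero entropy that acts with infinite order on $H^2(X,\R)$. To exclude such elements we used the invariant fibration, and we have no substitute for it when $d\ge3$.
\end{remark}

\section{The action on the set of measures}\label{measures}

Let $\mathscr P(X)$ be the space of Borel probability measures on $X$, with the weak topology. For $X\in\fuj$ it is shown in \cite[Thm.~5.1]{bg} that a limit of translates of a measure by a divergent sequence is supported on a proper analytic subset. Convergence at every point gives a sharper statement. For linear algebraic groups acting on projective varieties, compare \cite{furstenberg} and \cite[\S3.2]{zimmer}.

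\begin{teo}\label{furst}
Let $X\in\fuj$ and let $\{g_n\}$ be a divergent sequence in $\ai$. There are a subsequence, a piecewise meromorphic map $f$ and a non-zero holomorphic vector field $\xi$ such that, for every $\mu\in\mathscr P(X)$,
\[
g_{n*}\mu\rightharpoonup f_*\mu\qquad\text{and}\qquad\supp f_*\mu\subset\{\xi=0\}.
\]
\end{teo}

\begin{proof}
Take the subsequence, the map $f$ and the vector field $\xi$ from Theorem \ref{main1}. The map $f$ is Borel. For $u\in C(X)$ the functions $u\circ g_n$ are uniformly bounded and converge to $u\circ f$ at every point. Dominated convergence gives the first assertion. The second holds because $\{\xi=0\}$ is closed and contains $f(X)$.
\end{proof}

\begin{cor}
Let $X\in\fuj$ and $\nu\in\mathscr P(X)$. The stabilizer of $\nu$ in $\ai$ is non-compact if and only if a non-zero holomorphic vector field vanishes on $\supp\nu$.
\end{cor}

\begin{proof}
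The stabilizer is closed. If it is not compact, it contains a divergent sequence. Theorem \ref{furst} then gives $\nu=f_*\nu$, so $\xi$ vanishes on $\supp\nu$.

Conversely, suppose that a holomorphic vector field $\xi$ vanishes on $\supp\nu$ and that the stabilizer is compact. The flow $\exp(t\xi)$, $t\in\C$, lies in the stabilizer and fixes a point $p\in\supp\nu$. For each $N$, its action on the space of jets $\mathcal O_{X,p}/\mathfrak m_p^N$ is a bounded entire function of $t$. By Liouville's theorem this action is trivial. So the flow is the identity near $p$, and $\xi=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akin} E.~Akin, \emph{Enveloping linear maps}, in: Topological dynamics and applications, Contemp. Math. 215, Amer. Math. Soc., 1998, 121--131.

\bibitem{barlet75} D.~Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. 482, Springer, 1975, 1--158.

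\bibitem{barlet80} D.~Barlet, \emph{Majoration du volume des fibres g\'en\'eriques et forme g\'eom\'etrique du th\'eor\`eme d'aplatissement}, Lecture Notes in Math. 822, Springer, 1980, 1--17.

\bibitem{bm} D.~Barlet and J.~Magn\'usson, \emph{Cycles analytiques complexes I}, Cours Sp\'ecialis\'es 22, Soc. Math. France, 2014.

\bibitem{bg} L.~Biliotti and A.~Ghigi, \emph{Meromorphic limits of automorphisms}, arXiv:1901.10724.

\bibitem{campana} F.~Campana, \emph{Alg\'ebricit\'e et compacit\'e dans l'espace des cycles d'un espace analytique complexe}, Math. Ann. 251 (1980), 7--18.

\bibitem{cantat} S.~Cantat, \emph{Dynamics of automorphisms of compact complex surfaces}, in: Frontiers in complex dynamics, Princeton Univ. Press, 2014, 463--514.

\bibitem{cd} S.~Cantat and R.~Dujardin, \emph{Invariant measures for large automorphism groups of projective surfaces}, arXiv:2110.04213.

\bibitem{cpr} S.~Cantat and O.~Paris-Romaskevich, \emph{Automorphisms of compact K\"ahler manifolds with slow dynamics}, arXiv:2002.03615.

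\bibitem{ellis} R.~Ellis, \emph{The enveloping semigroup of projective flows}, Ergodic Theory Dynam. Systems 13 (1993), 635--660.

\bibitem{fujiki78} A.~Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. 44 (1978), 225--258.

\bibitem{fujiki82} A.~Fujiki, \emph{On the Douady space of a compact complex space in the category $\fuj$}, Nagoya Math. J. 85 (1982), 189--211.

\bibitem{furstenberg} H.~Furstenberg, \emph{A note on Borel's density theorem}, Proc. Amer. Math. Soc. 55 (1976), 209--212.

\bibitem{jm} J.~Jia and S.~Meng, \emph{Equivariant K\"ahler model for Fujiki's class}, arXiv:2201.06748.

\bibitem{lieberman} D.~I.~Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. 670, Springer, 1978, 140--186.

\bibitem{mcmullen} C.~T.~McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. Inst. Hautes \'Etudes Sci. 105 (2007), 49--89.

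\bibitem{sinai} Ya.~G.~Sinai, \emph{On a weak isomorphism of transformations with invariant measure}, Mat. Sb. 63 (1964), 23--42.

\bibitem{yomdin} Y.~Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\bibitem{zimmer} R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
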